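\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{rema}[theo]{Remark}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cI}{\mathcal{I}}

\title{Plane sections and degrees of points of cubic surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Voisin's theorem that a smooth cubic surface with a $0$-cycle of degree $1$ has a closed point of degree $1$ or $4$. The proof works over any field. It does not use Coray's theorem, rank $2$ vector bundles, Hilbert schemes or specialization. With one more lemma, it also gives the existence of a rational point, a recent result of Alexeev and Schreieder.
\end{abstract}

\section{Introduction}

Let $S\subset\mathbb{P}^3_K$ be a smooth cubic surface over a field $K$. Intersecting with a line gives a $0$-cycle $h_3$ of degree $3$, so the greatest common divisor of the degrees of the closed points of $S$ is $1$ or $3$. Cassels and Swinnerton-Dyer predicted that in the first case $S$ has a $K$-point. By applying the Riemann--Roch theorem to curves drawn through a given closed point, Coray obtained the following result.

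\begin{theo}\label{theocoray} {\rm (Coray \cite[Theorem 7.1]{coray})} If $K$ is perfect and $S$ has a $0$-cycle of degree $1$, then $S$ has a closed point of degree $1$, $4$ or $10$.
\end{theo}

A technical difficulty in his method is that the curves may be singular or reducible. Colliot-Th\'el\`ene \cite{colliot} showed how to work with smooth curves only, by enlarging the field and then specializing, and Ma \cite{ma} treated imperfect fields by lifting to characteristic $0$. The degree $10$ was removed by Voisin, who proved the following statement in characteristic $0$ (see \cite[Theorem 1.5]{voisin}).

\begin{theo}\label{theomain} Let $S$ be a smooth cubic surface over a field $K$. If $S$ has a $0$-cycle of degree $1$, then $S$ has a closed point of degree $1$ or $4$.
\end{theo}

Her proof starts from Theorem \ref{theocoray} and passes from degree $10$ to degrees $11$, $8$ and $4$. The step from $11$ to $8$ uses a rank $2$ vector bundle on $S$, together with a section that vanishes at prescribed points and has only isolated zeros. This section is shown to exist over the generic point of a product of Hilbert schemes, and the resulting cycle is then specialized \cite[Section 3]{voisin}.

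The purpose of this note is to give a direct proof of Theorem \ref{theomain}, which replaces both Coray's descent and this construction. The other results of \cite{voisin}, on unirationality and on effectivity in ${\rm CH}_0$, are not considered here.

Building on the theorems of Coray and Voisin, Alexeev and Schreieder \cite{AS} have since proved the conjecture for all cubic surfaces over all fields. In particular, Theorem \ref{theomain} is known in every characteristic. In Section \ref{secquad} we recover the smooth case of their result.

\begin{theo}\label{theoAS} {\rm (Cf. \cite[Theorem 1.2]{AS})} Under the assumptions of Theorem \ref{theomain}, $S$ has a $K$-point.
\end{theo}

\begin{rema}\label{remaclassical}{\rm We will use two classical facts. First, if $S$ has a closed point of degree $2$, it has a $K$-point: the line spanned by the point either lies in $S$ or meets $S$ in one residual point. Second, $S(K)\neq\emptyset$ when $K$ is finite, by the Chevalley--Warning theorem.}
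\end{rema}

From Coray we keep the use of Riemann--Roch on a curve passing through the given point and through $h_3$. From Voisin we keep the aim of subtracting $h_3$ from a cycle of degree $g+1$, where $g$ is the genus of the curve. There are two new ingredients. The first is to minimize the degree of a \emph{curve} containing a point of degree coprime to $3$, rather than the degree of the point. The curves on which we work are then automatically integral, so the points need not be in general position. The second is Lemma \ref{lekey}, which does the work of the vector bundle by solving three linear equations on a plane section. The other tools in the proof of Theorem \ref{theomain} are Riemann--Roch, Serre duality, the Hodge index inequality and Bertini's theorem for plane sections.

\section{Finite subschemes of curves on a cubic surface}\label{seccurves}

All schemes, sheaves and divisors are defined over $K$, and all dimensions are taken over $K$. The degree of a finite scheme $Z$ is $h^0(\cO_Z)$. It is a sum of degrees of closed points of $Z$, with multiplicities.

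Let $H=-K_S$ be the class of a plane section. By a \emph{curve} we mean a nonzero effective divisor $C\subset S$. Its degree is $\delta=C\cdot H$, its genus is $g=1-\chi(\cO_C)$, and its \emph{index} is the greatest common divisor of the degrees of its closed points. The dualizing sheaf $\omega_C=\cO_C(C-H)$ is a line bundle, and
\begin{equation}\label{eqadj}
\chi(\omega_C)=g-1,\qquad 2g-2=C\cdot(C-H)=C^2-\delta .
\end{equation}
By Riemann--Roch on $S$, the line bundles $\cO_S(C)$ and $\cO_S(C-H)$ have Euler characteristics $g+\delta$ and $g$. Their $H^2$ vanishes by Serre duality, hence
\begin{equation}\label{eqRR}
h^0(S,\cO_S(C))\geq g+\delta,\qquad h^0(S,\cO_S(C-H))\geq g .
\end{equation}

The first lemma is the usual Riemann--Roch argument, written for a curve that may be singular and need not be geometrically integral.

\begin{lemm}\label{leRR} Let $C\subset S$ be an integral curve of degree $\delta$, genus $g$ and index $e$.

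(a) If $N$ is a nonzero coherent subsheaf of a line bundle on $C$ and $H^1(C,N)\neq0$, then $C$ has a finite subscheme of degree $g-1-\chi(N)$.

(b) Every multiple $n\geq g$ of $e$ is the degree of a finite subscheme of $C$.
\end{lemm}

\begin{proof} (a) Serre duality gives a nonzero morphism $N\rightarrow\omega_C$. It is injective, as both sheaves are torsion free of rank $1$. Its image is $\cI_Y\otimes\omega_C$ for a finite subscheme $Y\subset C$, and $\deg Y=\chi(\omega_C)-\chi(N)$.

(b) If $m$ is a large multiple of $e$, we can write $n+m\delta=\deg P_1+\dots+\deg P_r$, where the $P_i$ are closed points of $C$, not necessarily distinct. Put $N_0=\omega_C(m)$, and let $N_i$ be the kernel of a surjection $N_{i-1}\rightarrow\cO_{P_i}$, which exists by Nakayama's lemma. Then
$$\chi(N_r)=(g-1+m\delta)-(n+m\delta)=g-1-n<0.$$
Thus $H^1(C,N_r)\neq0$, and (a) applies.
\end{proof}

\begin{lemm}\label{lekey} Let $\Gamma$ be a smooth plane cubic, $M$ a line bundle of degree $\delta\geq7$ on $\Gamma$, and $V\subset H^0(\Gamma,M)$ a subspace of codimension $\leq1$. Then there is an effective divisor $W$ of degree $\delta-3$ on $\Gamma$ such that $H^0(\Gamma,M(-W))\subset V$.
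\end{lemm}

\begin{proof} Let $y_0,y_1,y_2$ be a basis of $H^0(\Gamma,\cO_\Gamma(1))$. As $h^0(\Gamma,M(-1))=\delta-3>3$, some nonzero section $q$ of $M(-1)$ satisfies the three linear conditions
$$qy_0\in V,\qquad qy_1\in V,\qquad qy_2\in V.$$
Let $W$ be the divisor of $q$. Then $H^0(\Gamma,M(-W))=q\cdot H^0(\Gamma,\cO_\Gamma(1))\subset V$.
\end{proof}

\section{Curves of least degree and the proof of Theorem \ref{theomain}}\label{secproof}

Throughout this section, we assume that $S$ has a $0$-cycle of degree $1$ and no $K$-point. By Remark \ref{remaclassical}, $K$ is infinite and $S$ has no closed point of degree $\leq2$.

Call a closed point \emph{good} if its degree is coprime to $3$. By assumption $S$ has good points, and every finite subscheme of degree coprime to $3$ contains one. Among all curves on $S$ containing a good point, choose one of least degree. We denote it by $C$, and its degree, genus and index by $\delta$, $g$ and $e$. This choice has three consequences.
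\begin{enumerate}
\item[(i)] \emph{Every member of $|C|$ containing a good point is integral.} Otherwise a reduced irreducible component through that point would have degree $<\delta$. In particular, $C$ is integral.
\item[(ii)] \emph{No nonzero section of $\cO_S(C-H)$ vanishes at a good point.} Indeed, its divisor has degree $\delta-3$.
\item[(iii)] \emph{Every good point has degree $\geq g$.} This follows from (ii) and the second inequality in (\ref{eqRR}).
\end{enumerate}

\begin{lemm}\label{lenum} The index $e$ is coprime to $3$, and $3e$ divides $\delta$. Moreover $g\equiv1 \pmod 3$, and either $\delta\geq9$ or $(\delta,g)=(6,4)$.
\end{lemm}

\begin{proof} As $C$ contains a good point, $e$ is coprime to $3$. A plane not containing $C$ cuts on $C$ a subscheme of degree $\delta$, so $e$ divides $\delta$ and $\delta\geq3$. If $\delta$ were coprime to $3$, the corresponding plane section of $S$ would contain a good point and have degree $3<\delta$. Hence $3e$ divides $\delta$.

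Suppose that $g\leq1$. By Lemma \ref{leRR}(b), $C$ has a subscheme $Y$ of degree $e$, and $e\geq2$ since $S(K)=\emptyset$. As
$$h^0(S,\cO_S(e-1))=1+\tfrac32\, e(e-1)>e,$$
$Y$ lies on a curve of degree $3(e-1)<\delta$. This is impossible, since $Y$ contains a good point.

Thus $g\geq2$, and by (\ref{eqRR}) there is a divisor $D\in|C-H|$. By (ii), it contains no good point. In particular it does not contain the integral curve $C$, and the degree $2g-2$ of the finite scheme $C\cap D$ is divisible by $3$. So $g\equiv1\pmod3$ and $g\geq4$. Finally, by (\ref{eqadj}), the Hodge index inequality $3\,C^2\leq\delta^2$ reads $6(g-1)\leq\delta(\delta-3)$. This excludes $\delta=3$, and gives $g=4$ when $\delta=6$.
\end{proof}

The main step is the following.

\begin{prop}\label{propkey} There exist a smooth plane section $\Gamma\subset S$ and a subspace $V\subset H^0(\Gamma,M)$ of codimension $\leq1$, where $M=\cO_\Gamma(C)$, such that
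$$H^0(\Gamma,M(-W))\not\subset V$$
for every effective divisor $W$ of degree $\delta-3$ on $\Gamma$.
\end{prop}

We first deduce the theorem from it.

\begin{proof}[Proof of Theorem \ref{theomain}] We may assume that $S(K)=\emptyset$, as above. The line bundle $M$ has degree $\delta$, so Proposition \ref{propkey} and Lemma \ref{lekey} force $\delta\leq6$. By Lemma \ref{lenum}, we then have $\delta=6$, $g=4$ and $e\in\{1,2\}$. Lemma \ref{leRR}(b) now provides a subscheme of degree $4$. It contains a good point, whose degree must be $4$ since it is neither $1$ nor $2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propkey}] \emph{Step 1: $S$ has a finite subscheme $Z$ of degree $g+1$.}

There is a multiple $n$ of $e$, coprime to $3$, such that
$$g\leq n\leq g+\delta-4 .$$
Indeed, if $(\delta,g)=(6,4)$, take $n=4$. If $\delta\geq9$, one of the two smallest multiples of $e$ that are $\geq g$ is coprime to $3$, and it is at most $g-1+2e\leq g-1+2\delta/3\leq g+\delta-4$.

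By Lemma \ref{leRR}(b), $C$ has a subscheme $Y$ of degree $n$. Let $T$ be the intersection of $S$ with a line. The line is not contained in $S$, because $S(K)=\emptyset$, so $T$ is finite of degree $3$. Since $n+3<g+\delta$, some member of $|C|$ contains both $Y$ and $T$, by (\ref{eqRR}). This curve has genus $g$ and is integral by (i). Its index divides $n$ and $3$, hence equals $1$. Applying Lemma \ref{leRR}(b) to it, we get $Z$.

\smallskip
\emph{Step 2: construction of $\Gamma$ and $V$.}

As $g+1\equiv2\pmod3$, the scheme $Z$ contains a good point. As $K$ is infinite, there is a smooth plane section $\Gamma$ disjoint from $Z$. Let $V$ be the image of the restriction map
$$H^0(S,\cI_Z(C))\rightarrow H^0(\Gamma,M).$$
The kernel of this map is $H^0(S,\cI_Z(C-H))$, which is zero by (ii). By (\ref{eqRR}), we get $\dim V\geq(g+\delta)-(g+1)=\delta-1$. Since $h^0(\Gamma,M)=\delta$, the codimension of $V$ is at most $1$.

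\smallskip
\emph{Step 3: conclusion.}

Suppose that $H^0(\Gamma,M(-W))\subset V$, with $W$ effective of degree $\delta-3$. As $h^0(\Gamma,M(-W))=3$, there are three linearly independent sections $f_0,f_1,f_2$ of $\cO_S(C)$ vanishing on the scheme $Z\sqcup W$. The curve $C'$ defined by $f_0$ has genus $g$ and is integral by (i). Let $N\subset\cO_{C'}(C)$ be the subsheaf of sections vanishing on $Z\sqcup W$. By (\ref{eqadj}),
$$\chi(N)=(C^2+1-g)-(g+1)-(\delta-3)=1 .$$
On the other hand, $f_1$ and $f_2$ restrict to linearly independent sections of $N$. Hence $H^1(C',N)\neq0$, and Lemma \ref{leRR}(a) gives a subscheme of degree $g-2$. As $g-2\equiv2\pmod3$, this subscheme contains a good point of degree $<g$, contradicting (iii).
\end{proof}

\begin{rema}{\rm To compare with \cite{voisin}, take for $W$ the divisor constructed in Lemma \ref{lekey}, and suppose that $C'$ is smooth. Then $\Gamma$ cuts on $C'$ the divisor $W+T'$, where $T'$ is cut on $S$ by a line, and the divisor of degree $g-2$ found in Step 3 is linearly equivalent to $Z-T'$. For $C\in|3H|$ we have $g=10$, and this is the passage from degree $11$ to degree $8$ that Voisin obtains from \cite[Proposition 3.2]{voisin}. Here it comes from imposing three linear conditions on a plane conic $q$.}
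\end{rema}

\section{Quadratic extensions and the proof of Theorem \ref{theoAS}}\label{secquad}

This section is not needed for Theorem \ref{theomain}. We show that Lemma \ref{lekey} has an analogue for $\delta=6$ once quadratic equations can be solved. This is a form of the classical fact that a general point of $\mathbb{P}^5$ lies on two trisecant planes of an elliptic normal sextic, and we prove it through the standard relation between secant spaces and extensions (see \cite{LN}). The idea of combining a cycle of degree $5$ with a quadratic extension appears, in terms of Pfaffians, in \cite[Section 3]{AS}.

We use the following consequence of \cite[Theorem 5]{atiyah}, valid in any characteristic. On an elliptic curve over an algebraically closed field, a rank $2$ vector bundle of even degree is either a direct sum of two line bundles or an extension of a line bundle by itself. In both cases, it has a nonscalar endomorphism.

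\begin{lemm}\label{lesix} Assume that $K$ has no quadratic extension. Let $\Gamma$ be a smooth plane cubic with no closed point of degree $\leq2$, $M$ a line bundle of degree $6$ on $\Gamma$, and $V\subset H^0(\Gamma,M)$ a subspace of codimension $\leq1$. Then $H^0(\Gamma,M(-W))\subset V$ for some effective divisor $W$ of degree $3$.
\end{lemm}

\begin{proof} We may assume that $V$ is a hyperplane. By Serre duality, an equation of $V$ is a nonzero element of $H^0(\Gamma,M)^*\cong{\rm Ext}^1(M,\cO_\Gamma)$. It defines a nonsplit extension
$$0\rightarrow\cO_\Gamma\rightarrow E\rightarrow M\rightarrow0$$
such that $V$ is the image of $H^0(\Gamma,E)$. The dimension of ${\rm End}(E)$ does not change under field extension, so $E$ has a nonscalar endomorphism $u$ defined over $K$. The characteristic polynomial of $u$ has coefficients in $H^0(\Gamma,\cO_\Gamma)=K$, hence has a root $\lambda\in K$. The kernel and the image of $u-\lambda$ are invertible subsheaves of $E$ whose degrees add up to $6$. One of them, say $A$, has degree $\geq3$.

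The composite map $A\rightarrow M$ is nonzero because ${\rm Hom}(A,\cO_\Gamma)=0$, and it is not an isomorphism because the extension is nonsplit. Its image is therefore $M(-W)$, with $W$ effective and $1\leq\deg W\leq3$. The assumption on $\Gamma$ gives $\deg W=3$. The sections of $M(-W)$ lift to $A\subset E$, so they belong to $V$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoAS}] Let $K'\subset\overline K$ be the union of all finite towers of quadratic extensions of $K$. By Remark \ref{remaclassical}, applied at each step of a tower, $S(K')\neq\emptyset$ implies $S(K)\neq\emptyset$. We may thus replace $K$ by $K'$, which has no quadratic extension.

Suppose that $S(K)=\emptyset$, so that Section \ref{secproof} applies. We saw in the proof of Theorem \ref{theomain} that $\delta=6$. As $S$ has no closed point of degree $\leq2$, Lemma \ref{lesix} applies to the pair $(\Gamma,V)$ given by Proposition \ref{propkey}, and contradicts that proposition.
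\end{proof}

\end{document}
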